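\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\e}{\varepsilon}
\newcommand{\rd}{{\rm d}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\bB}{\mathbb B}
\newcommand{\bE}{\mathbb E}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}

\begin{document}
\title{Estimation from binary tests for arbitrary losses\\ and sequential designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider estimation of a parameter belonging to an arbitrary pseudo-metric space, from observations collected by an arbitrary sequential design. Let $t(n)$ be the separation beyond which any two composite hypotheses can be tested from $n$ observations, so that $t(n)/2$ is the lower bound provided by the method of two fuzzy hypotheses. We prove that this bound is always nearly attained. If $\lambda$ is the iterated logarithm of the number of possible records of $n$ observations and $m\geq C\lambda^2$, then $mn$ observations give the accuracy $C(1+\lambda/\ln m)\,t(n)$. This factor is optimal up to an absolute constant, and no finite factor is possible if $m\leq\lambda$. For fixed designs we prove a similar inequality in dominated models. In particular, in gaussian white noise two fuzzy hypotheses determine the minimax exponent of every class bounded in $L_2$ under every metric loss. Up to logarithms, they also determine which upper functions for the loss are attainable.
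\end{abstract}

\section{Introduction}

Let $(\Theta,\rho)$ be a pseudo-metric space and let $\bB(\theta,u)$ be its closed ball with center $\theta$ and radius $u$. Two sets $A_0,A_1\subset\Theta$ are called {\it $\delta$-separated} if $\rho(\theta_0,\theta_1)>\delta$ for all $\theta_0\in A_0$, $\theta_1\in A_1$. A set $G\subset\Theta$ is a {\it $\delta$-net} if it meets every ball $\bB(\theta,\delta)$. We write $|A|$ for the cardinality of $A$ and $c,C,C_1,\ldots$ for positive absolute constants. All statistical procedures may be randomized.

\paragraph{Observation schemes}
Two ways of observing the unknown $\theta\in\Theta$ will be studied.

{\it Sequential design.} We are given finite sets $\cA$ of actions and $\cY$ of outcomes, and probabilities $p_\theta(y|a)$. At step $j$ the statistician chooses $a_j\in\cA$ in the light of the past and observes $y_j$ drawn from $p_\theta(\cdot|a_j)$. A procedure of size $n$ makes at most $n$ steps. An action can be a design point, a linear measurement, or a quantizer or privacy mechanism applied to a new observation.

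{\it Fixed design.} We are given a family $(P_\theta,\theta\in\Theta)$ of laws on an arbitrary measurable space, dominated by a $\sigma$-finite measure. A procedure of size $n$ uses $n$ independent observations from $P_\theta$. One observation may itself be a whole sample or a trajectory.

\paragraph{Objectives}
In either scheme the minimax accuracy is
$$
r(n)=\inf\Big\{u>0:\ \sup_{\theta\in\Theta}\bP_\theta\big(\rho(\hat\theta,\theta)>u\big)\leq 1/10\ \text{ for some estimator $\hat\theta$ of size $n$}\Big\}.
$$
Call two sets {\it $n$-distinguishable} if some test of size $n$ between them errs with probability at most $1/10$ at each of their points. The design of the test may depend on the two sets. We say that {\it condition $\mathbf{T}_n(\delta)$} holds if any two finite $\delta$-separated sets are $n$-distinguishable, and put
$$
t(n)=\inf\big\{\delta>0:\ \mathbf{T}_n(\delta)\text{ holds}\big\}.
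$$
If two finite sets are not $n$-distinguishable then, by the minimax theorem, they carry priors for which the two average errors of every test add up to more than $1/10$. Thus $t(n)$ is what the method of two fuzzy hypotheses yields when it is used optimally, cf.\ \cite[Section 2.7.4]{Tsy}.

Let $r_{\rm Lip}(n)$ be the supremum, over all $1$-Lipschitz functions $F:\Theta\to\mathbb R$, of the minimax accuracy of estimating the number $F(\theta)$. Then
\begin{equation}\label{eq:easy}
t(n)/2\leq r_{\rm Lip}(n)\leq r(n).
\end{equation}
Indeed, an estimator of $\theta$ can be plugged into $F$, and an estimator of $F(\theta)=\rho(\theta,A_0)$ with accuracy $\delta/2$ distinguishes $A_0$ from any set $\delta$-separated from it. Our goal is to reverse (\ref{eq:easy}), that is, to find for which $m$ and $\varkappa$ one has
\begin{equation}\label{eq:objective}
r(mn)\leq\varkappa\, t(n)
\end{equation}
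whatever the model, the parameter set and the loss.

The starting point of this work is the paper of Lepski \cite{Lep16}. He constructs upper functions for $L_p$-norms of kernel-type gaussian fields, which lead to oracle inequalities and to adaptive estimators over anisotropic classes \cite{Lep15}. He also observes that a smaller natural candidate cannot be an upper function, since it would contradict a minimax lower bound from \cite{KLP}. As is usual in this theory, the upper and the lower bound come from unrelated constructions adapted to the class and to the loss. One may ask whether there is a single kind of obstruction which is present each time an error bound is unattainable. Inequality (\ref{eq:objective}) says that a pair of fuzzy hypotheses is such an obstruction.

Results of this type are known under structural assumptions. For a real functional, Donoho and Liu \cite{DL} build an estimator from tests between its lower and upper level sets, which uses the order of the real line. See \cite{PW} for further results on functionals. Le Cam \cite{LC} and Birg\'e \cite{Bir83,Bir06} build estimators from tests between balls. Matching lower bounds in terms of entropy are available when the loss is the intrinsic distance of the model and the class is sufficiently regular or convex \cite{YB,Ney}. For a general loss, condition $\mathbf T_n(\delta)$ provides only tests with constant error. A tournament over a net of cardinality $e^H$ then multiplies the sample size by $H$ even for a fixed design, and in nonparametric problems $H$ is a power of $n$.

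For sequential designs, the general bounds of Foster et al.\ \cite{Fos} are expressed through a one-step complexity, and the upper and the lower bound differ by a factor $\ln|\Theta|$. Chen et al.\ \cite{Chen} reduce this to a polynomial gap for convex models. The quantity $t(n)$ is less explicit than these complexities, but the loss in (\ref{eq:objective}) turns out to be exponentially smaller than the entropy.

\paragraph{Assumptions imposed on the model}
We assume no convexity of $\Theta$ and no relation between $\rho$ and the observations. Of $\rho$ we use only symmetry and the triangle inequality, so the sup-norm, the operator norm and the Hausdorff and Wasserstein distances are all admitted, as are nuisance parameters. For a sequential design the only characteristic of the model entering our bounds is a number $\lambda\geq1$ such that
\begin{equation}\label{eq:lambda}
n\ln\big(|\cA||\cY|\big)\leq e^{\lambda}.
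\end{equation}
For a fixed design it is replaced by the logarithm of the entropy or of the Kullback--Leibler radius.

\paragraph{Organization of the paper}
Section \ref{sec:main} contains the bound for sequential designs, its optimality and the bound for fixed designs, Theorems \ref{th:seq}--\ref{th:fixed}. White noise and upper functions are discussed in Section \ref{sec:example}. The theorems are proved in Section \ref{sec:proofs}, and the remaining statements in the Appendix.

\section{Main results}\label{sec:main}

\subsection{Sequential design. Upper bound}

\begin{theorem}\label{th:seq}
Consider any sequential design model and let $n\geq1$, $\lambda\geq1$ satisfy (\ref{eq:lambda}). Then for all integers $\ell\geq2$ and $m\geq C_1\ell(\ell+\lambda)\ln(\ell\lambda)$,
$$
r(mn)\leq C_2\Big(1+\frac{\lambda}{\ln\ell}\Big)\,t(n).
$$
\end{theorem}

We comment on this result.

$\mathbf1^0.$ If $\ln(|\cA||\cY|)$ is at most polynomial in $n$, one can take $\lambda=O(\ln n)$. With $\ell=2$ we obtain the accuracy $O(\ln n)\,t(n)$ from $O(n\ln n\ln\ln n)$ observations. Hence any polynomial lower bound, however it was proved, can be recovered up to logarithms from one pair of fuzzy hypotheses.

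$\mathbf2^0.$ By (\ref{eq:easy}), there is always a single real functional, the distance to a finite set, which is almost as hard to estimate as $\theta$. For the $L_1$-norm on a H\"older class this phenomenon was found by Lepski, Nemirovski and Spokoiny \cite{LNS}.

$\mathbf3^0.$ Each pair of hypotheses may require its own design, so a union bound over tests computed from a common sample is not available. The theorem shows that nevertheless only $O(\lambda\ln(2\lambda))$ of these designs have to be run.

$\mathbf4^0.$ Finiteness of $\cY$ does not exclude gaussian regression, $y_j=f(a_j)+\xi_j$ with $|f|\leq R$ and standard normal $\xi_j$. Truncate $y_j$ at the level $R+C\sqrt{\ln(2n)}$ and round it to a grid of mesh $c/n$. Adding a uniform variable restores its law up to $1/(100n)$ in total variation. So tests transfer to the rounded data with errors at most $0.11$, and three repetitions bring the errors below $1/10$. Theorem \ref{th:seq} then applies to the rounded model, with $3n$ in place of $n$.

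\subsection{Sequential design. Optimality}

Let $\varkappa(m,\lambda)$ be the infimum of all $\varkappa$ such that (\ref{eq:objective}) holds for every sequential design model and every $n$ satisfying (\ref{eq:lambda}). As usual $\inf\emptyset=\infty$.

\begin{theorem}\label{th:sharp}
There is an absolute constant $\lambda_0$ such that for all $\lambda\geq\lambda_0$
$$
c\Big(1+\frac{\lambda}{\ln m}\Big)\leq\varkappa(m,\lambda)\leq C\Big(1+\frac{\lambda}{\ln m}\Big),\qquad m\geq C_3\lambda^2.
$$
The lower bound holds for all $m\geq2$. Moreover, $\varkappa(m,\lambda)=\infty$ if $m\leq\lambda$.
\end{theorem}

Thus both losses in Theorem \ref{th:seq}, in accuracy and in sample size, are unavoidable. The smallest $m$ for which any inequality (\ref{eq:objective}) is true lies between $\lambda$ and $C\lambda\ln\lambda$.

\subsection{Fixed design}

Here the sample space is arbitrary and the constants are explicit. Put
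$$
D=\inf_Q\sup_{\theta\in\Theta}{\rm KL}(P_\theta,Q),
$$
where ${\rm KL}$ is the Kullback--Leibler divergence and $Q$ runs over all probability measures.

\begin{theorem}\label{th:fixed}
Consider any fixed design model satisfying $\mathbf T_1(\delta)$. Let $H\geq1$, and suppose that either $\Theta$ has a $\delta$-net of cardinality at most $e^H$, or $H\geq2D+2$. Then for every integer $k\geq1$ there is an estimator of size $k\lceil4H^{1/k}\rceil+150$ such that
$$
\sup_{\theta\in\Theta}\bP_\theta\big(\rho(\hat\theta,\theta)>(k+200)\delta\big)\leq1/10 .
$$
In particular, if $k\geq\ln H$ then $11k+150$ observations suffice.
\end{theorem}

Without additional observations the loss can be exponentially larger.

\begin{proposition}\label{prop}
For all sufficiently large $N$ there is a fixed design model with $|\Theta|=N$, $t(1)\leq1$ and $r(1)\geq c\ln N$.
\end{proposition}

We do not know whether, for fixed designs, (\ref{eq:objective}) can hold with both $m$ and $\varkappa$ being absolute constants.

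\subsection{Gaussian white noise and upper functions for the loss}\label{sec:example}

Consider the observation $Y(\rd x)=f(x)\rd x+\e W(\rd x)$ on a cube in $\mathbb R^d$. Let $\bF$ be any set of functions with $\|f\|_2\leq R$ and let $\rho$ be any pseudo-metric on $\bF$, for example the $L_p$-distance, $1\leq p\leq\infty$. Denote by $r_\e$ and $t_\e$ the quantities $r(1)$ and $t(1)$ at noise level $\e$.

\begin{corollary}\label{cor:wn}
Put $k_\e=\lceil\ln(3+R^2\e^{-2})\rceil$ and $\bar\e=\e\sqrt{11k_\e+150}$. Then for all $\e>0$
$$
t_\e/2\leq r_\e\leq(k_\e+200)\,t_{\bar\e}.
$$
Consequently, for any $a\geq0$, one has $r_\e=\e^{a+o(1)}$ as $\e\to0$ if and only if $t_\e=\e^{a+o(1)}$.
\end{corollary}

Oracle inequalities and adaptive rates are error bounds that depend on the parameter. Return to a general fixed design model and let $\psi:\Theta\to[\psi_0,2^J\psi_0]$, where $\psi_0>0$ and $J\in\mathbb N$. Call $\psi$ {\it testable} if two finite sets $A_0,A_1$ are $1$-distinguishable whenever
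$$
\rho(\theta_0,\theta_1)>\psi(\theta_0)+\psi(\theta_1)\qquad\forall\,\theta_0\in A_0,\ \theta_1\in A_1 .
$$

\begin{corollary}\label{cor:upper}
1) If some estimator of size $1$ satisfies $\bP_\theta(\rho(\hat\theta,\theta)>\psi(\theta))\leq1/10$ for all $\theta$, then $\psi$ is testable.

2) Let $\psi$ be testable and $D<\infty$. Put $k=\lceil\ln(2D+3)\rceil$ and $\Psi=36(k+200)\psi$. For any $\eta\in(0,1/2)$ there is an estimator of size at most $Ck\ln\big((J+1)/\eta\big)$ such that
$$
\sup_{\theta\in\Theta}\bP_\theta\big(\rho(\hat\theta,\theta)>\Psi(\theta)\big)\leq\eta .
$$
\end{corollary}

If $\Theta$ is bounded and $\eta\leq(\alpha/{\rm diam}\,\Theta)^q$, this gives $\bE_\theta[\rho(\hat\theta,\theta)-\Psi(\theta)]_+^q\leq\alpha^q$ for all $\theta$. So $\Psi$ is an upper function of level $\alpha$ for the loss. One may take for $\psi(f)$ the risk of the best kernel estimator with a variable bandwidth from any given collection, as long as this risk stays in the range above. Up to logarithms, testability then decides whether this oracle can be mimicked.

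Because of these logarithms, our results say nothing about the conjectures of \cite{Lep16}, which concern logarithmic factors. We also make no claim of computational efficiency.

\section{Proof of Theorems \ref{th:seq}--\ref{th:fixed}}\label{sec:proofs}

We first collect the tools common to the proofs.

\smallskip
$\mathbf1^0.$ {\it Repetition.} Put $s(\eta)=\lceil4\ln(1/\eta)\rceil$. Among $s(\eta)$ independent trials, each failing with probability at most $1/10$, more than half succeed with probability at least $1-e^{-0.32s(\eta)}\geq1-\eta$, by Hoeffding's inequality. So under $\mathbf T_n(\delta)$ two finite $\delta$-separated sets have a test of size $s(\eta)n$ with errors at most $\eta$. If one of the sets is empty, a constant decision is such a test.

\smallskip
$\mathbf2^0.$ {\it Reduction to finite parameter sets.} In Theorems \ref{th:seq} and \ref{th:fixed} we will fix a finite $\delta$-net $G$ of $\Theta$ and use $G$-valued estimators of a given size. They form a compact convex set on which the probability of each event $\{\rho(\hat\theta,\theta)>u\}$ under $\bP_\theta$ is continuous. For a sequential design this set is the simplex of mixtures of finitely many deterministic procedures. For a fixed design it is a weak-$*$ closed bounded subset of $(L_\infty)^G$. By the finite intersection property it is enough to prove the required bound on each finite $\Theta_0\subset\Theta$, with an estimator depending on $\Theta_0$. From now on such a set $\Theta_0$ is fixed. The same compactness justifies the minimax theorem on $\Theta_0$ for any finite set of decisions.

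\smallskip
$\mathbf3^0.$ {\it Random clusters.} For a probability measure $\nu$ on $G$ and an integer $i\geq1$ set
$$
g_i(\nu,\theta)=-\ln\nu\big(\bB(\theta,i\delta)\big).
$$
This quantity is nonnegative, nonincreasing in $i$ and convex in $\nu$. The number $\inf_\nu\sup_\theta e^{g_i(\nu,\theta)}$ is a fractional covering number, cf.\ \cite{Chen}. Both upper bounds are proved by letting the data modify $\nu$ so that $g_i(\nu,\theta)$ falls geometrically while $i$ grows linearly.

Draw $c_1,c_2,\ldots$ independently from $\nu$. Let $j(\theta)$ be the first $j$ such that $\rho(c_j,\theta)\leq(i+1)\delta$, and put
$$
\Gamma_j=\big\{\theta\in\Theta_0:\ j(\theta)=j,\ \rho(c_j,\theta)\leq i\delta\big\}.
$$
We call these sets the {\it $(\nu,i)$-clusters}, and $c_j$ the center of $\Gamma_j$. This construction, the next lemma and the averaging over $i$ used below come from the theory of random partitions of metric spaces, see Calinescu, Karloff and Rabani \cite{CKR}, Fakcharoenphol, Rao and Talwar \cite{FRT} and Mendel and Naor \cite[Lemma 3.1]{MN}.

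\begin{lemma}\label{lem:clusters}
The $(\nu,i)$-clusters are pairwise $\delta$-separated. If $\theta\in\Theta_0$ and $g_i(\nu,\theta)<\infty$, then $\theta$ belongs to one of them with probability $\exp\{g_{i+1}(\nu,\theta)-g_i(\nu,\theta)\}$.
\end{lemma}

\subsection{Proof of Theorem \ref{th:seq}}

We may assume that $t(n)<\infty$. Fix $\delta>t(n)$, so that $\mathbf T_n(\delta)$ holds.

\subsubsection{Auxiliary lemmas}

\begin{lemma}\label{lem:net}
The set $\Theta$ has a $\delta$-net $G$ with $\ln|G|\leq e^\lambda$.
\end{lemma}

The next lemma is the main step. Although a test returns one bit, the record of a well chosen test carries much more information.

\begin{lemma}\label{lem:list}
Let $\eta\in(0,1/2)$ and $K=8(s(\eta)e^\lambda+2)/\eta$. For a probability measure $\nu$ on $G$, a number $u>0$ and an integer $N\geq1$ put
$$
\Theta'=\big\{\theta\in\Theta_0:\ \nu(\bB(\theta,u))>0,\ \ \nu(\bB(\theta,u+\delta))\leq\eta/N\big\}.
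$$
There is a procedure of size $s(\eta)n$ which always returns a set $W\subset G$ with $\nu(W)\leq K/N$, and
$$
\bP_\theta\Big(\nu\big(W\cap\bB(\theta,u)\big)<\tfrac12\nu\big(\bB(\theta,u)\big)\Big)\leq28\eta,\qquad\forall\theta\in\Theta'.
$$
\end{lemma}

\subsubsection{Constants}
Put
$$
k=\lceil\lambda/\ln\ell\rceil,\qquad \eta=(1120k\ell)^{-1},
$$
and let $K$ be as in Lemma \ref{lem:list}. Define
$$
h_1=e^\lambda,\qquad h_{i+1}=h_i/\ell+\ln(3\ell K/\eta),\qquad h=1+2\ln(3\ell K/\eta).
$$
Since $\ell^k\geq e^\lambda$ and $\ell\geq2$, we have $h_{k+1}\leq h$. Choose integers $N_i$ with
\begin{equation}\label{eq:Ni}
2Ke^{h_i/\ell}<N_i\leq3Ke^{h_i/\ell}.
\end{equation}
Finally set
$$
k'=\lceil h/\ln\ell\rceil,\qquad M=\lceil2\ell e^h\rceil,\qquad b=\lceil\log_2M\rceil,\qquad u_*=(k+k')\delta.
$$
From these definitions,
\begin{equation}\label{eq:orders}
s(\eta)\leq C\ln(\ell\lambda),\qquad h+b\leq C(\lambda+\ln\ell),\qquad k+k'\leq C(1+\lambda/\ln\ell).
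\end{equation}

\subsubsection{Proof of Theorem \ref{th:seq}}

Let $\theta\in\Theta_0$ be the true parameter. Every call of a test or of Lemma \ref{lem:list} uses new observations.

\smallskip
$1^0.$ We construct measures $\nu_1,\ldots,\nu_{k+1}$ on $G$ such that, with probability at least $39/40$,
\begin{equation}\label{eq:invariant}
g_i(\nu_i,\theta)\leq h_i,\qquad i=1,\ldots,k+1.
\end{equation}
Let $\nu_1$ be uniform on $G$. Then (\ref{eq:invariant}) holds for $i=1$ by Lemma \ref{lem:net}.

Given $\nu_i$, put $\mu_0=\nu_i$. For $j=0,\ldots,\ell-1$ run the procedure of Lemma \ref{lem:list} with $(\nu,u,N)=(\mu_j,i\delta,N_i)$, and let $\mu_{j+1}$ be $\mu_j$ conditioned on the returned set $W$. If $\mu_j(W)=0$, put $\mu_{j+1}=\mu_j$. Define
$$
\nu_{i+1}=\ell^{-1}\sum_{j=0}^{\ell-1}\mu_j .
$$
Call a run bad if $\theta$ belongs to the corresponding set $\Theta'$ and the event displayed in Lemma \ref{lem:list} occurs. Conditionally on the past, a run is bad with probability at most $28\eta$. Hence with probability at least $1-28k\ell\eta=39/40$ no run is bad.

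Assume this, and assume (\ref{eq:invariant}) for the index $i$. We claim that
\begin{equation}\label{eq:claim}
\mu_j\big(\bB(\theta,(i+1)\delta)\big)>\eta/N_i\quad\text{for some }j\leq\ell-1 .
\end{equation}
Otherwise, by induction on $j$, the point $\theta$ belongs to $\Theta'$ in each of the $\ell$ runs, and each run multiplies the mass of $\bB(\theta,i\delta)$ by at least $N_i/(2K)$. By (\ref{eq:Ni}) we would get
$$
\mu_\ell\big(\bB(\theta,i\delta)\big)\geq\big(N_i/(2K)\big)^\ell e^{-h_i}>1,
$$
which is impossible. Now (\ref{eq:claim}) and (\ref{eq:Ni}) give $g_{i+1}(\nu_{i+1},\theta)\leq\ln(\ell N_i/\eta)\leq h_{i+1}$. This proves (\ref{eq:invariant}).

\smallskip
$2^0.$ Put $\nu=\nu_{k+1}$ and argue conditionally on $\nu$, assuming $g_{k+1}(\nu,\theta)\leq h$. Choose $I$ uniformly in $\{k+1,\ldots,k+k'\}$ and generate the $(\nu,I)$-clusters. By Lemma \ref{lem:clusters} and Jensen's inequality, $\theta$ belongs to a cluster with probability at least
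$$
\exp\Big\{-\frac1{k'}\sum_{i=k+1}^{k+k'}\big[g_i(\nu,\theta)-g_{i+1}(\nu,\theta)\big]\Big\}\geq e^{-h/k'}\geq1/\ell .
$$
The index $j(\theta)$ does not exceed the first $j$ with $c_j\in\bB(\theta,(k+1)\delta)$, whose mean is at most $e^h$. So $j(\theta)>M$ with probability at most $1/(2\ell)$, and
$$
\bP\big(\theta\in\Gamma_1\cup\cdots\cup\Gamma_M\big)\geq1/(2\ell).
$$

Label $\Gamma_1,\ldots,\Gamma_M$ by distinct binary words of length $b$. Each digit splits their union into two $\delta$-separated sets. Test each of these $b$ pairs with errors at most $(320\ell b)^{-1}$. Return the center of the cluster whose label is obtained, or an arbitrary point of $G$ if the word is not a label.

Repeat all of this independently $8\ell$ times, which produces $8\ell$ candidates. The probability that $\theta$ never belongs to $\Gamma_1\cup\cdots\cup\Gamma_M$ is at most $e^{-4}<1/40$. The probability that some test errs in a repetition where $\theta$ does belong to this union is at most $1/40$. Hence, with probability at least $38/40$, some candidate lies in $\bB(\theta,u_*)$.

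\smallskip
$3^0.$ We finish with a tournament in the manner of \cite{Bir83}. For any two candidates $c,c'$ with $\rho(c,c')>2u_*+\delta$, the sets $\Theta_0\cap\bB(c,u_*)$ and $\Theta_0\cap\bB(c',u_*)$ are $\delta$-separated. Test them with errors at most $(320\ell)^{-1}$. Let $\hat\theta$ be a candidate which loses no test, or any candidate if there is none.

Suppose that some candidate lies in $\bB(\theta,u_*)$ and let $c^*$ be the first one. With conditional probability at least $39/40$ it wins all its tests. Then an undefeated candidate exists, and each undefeated candidate is within $2u_*+\delta$ of $c^*$. Collecting the probabilities from the three steps, we obtain
$$
\bP_\theta\big(\rho(\hat\theta,\theta)>3u_*+\delta\big)\leq1/10 .
$$

By (\ref{eq:orders}), $3u_*+\delta\leq C_2(1+\lambda/\ln\ell)\delta$. The size of the procedure, divided by $n$, is at most
$$
k\ell\,s(\eta)+8\ell b\,s\big((320\ell b)^{-1}\big)+(8\ell)^2s\big((320\ell)^{-1}\big)\leq C_1\ell(\ell+\lambda)\ln(\ell\lambda).
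$$
Neither bound depends on $\Theta_0$. Passing from $\Theta_0$ to $\Theta$ and letting $\delta\downarrow t(n)$ completes the proof. \qed

\subsection{Proof of Theorem \ref{th:sharp}}

\subsubsection{Auxiliary graph}\label{sec:graph}
Let $\Delta=10^5$. By Friedman's theorem \cite{Fri}, for every sufficiently large $N$ there is a simple $\Delta$-regular graph on a set $V$ of $N$ vertices such that all eigenvalues of its adjacency matrix but one have modulus at most $2\sqrt{\Delta-1}+1\leq\Delta/100$. Let $P$ be this matrix divided by $\Delta$. By the spectral theorem, for $A,A'\subset V$ and any integer $s\geq1$,
\begin{equation}\label{eq:mixing}
\big|\langle1_A,P^s1_{A'}\rangle-|A||A'|/N\big|\leq100^{-s}\sqrt{|A||A'|}.
\end{equation}
If $A,A'$ are $s$-separated in the graph distance, the scalar product vanishes, and therefore
\begin{equation}\label{eq:small}
\min(|A|,|A'|)\leq100^{-s}N .
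\end{equation}
Also, a ball of radius $u$ contains at most $\Delta^{u+1}$ vertices.

\subsubsection{Proof of Theorem \ref{th:sharp}}

$1^0.$ Let $m\geq C_3\lambda^2$ and $\ell=\lfloor m^{1/4}\rfloor$. If $C_3$ is large enough, then $\ell\geq2$ and
$$
C_1\ell(\ell+\lambda)\ln(\ell\lambda)\leq2C_1m^{3/4}\ln m\leq m.
$$
Since $\ln\ell\geq c\ln m$, the upper bound follows from Theorem \ref{th:seq}.

\smallskip
$2^0.$ For the lower bounds take $N=\lfloor e^\lambda\rfloor$, $n=1$ and $\Theta=V$ with the graph distance. The actions are subsets $a\subset V$, and the outcome is $1\{\theta\in a\}$. Then $\ln(|\cA||\cY|)\leq(N+1)\ln2\leq e^\lambda$, so (\ref{eq:lambda}) holds. We bound the probability of success under the uniform prior, for which it is enough to consider deterministic procedures.

First allow all subsets. Then $t(1)=0$. A procedure of size $m\leq\lambda$ has at most $2^m<0.9N$ possible outputs, so $r(m)\geq1$. Hence $\varkappa(m,\lambda)=\infty$.

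\smallskip
$3^0.$ Now let $m\geq2$ and allow only subsets of cardinality at most $N/(10m)$. Put $s=\lceil\ln(10m)/\ln100\rceil$. By (\ref{eq:small}), one of any two $s$-separated sets is an action, and this action distinguishes them without error. So $t(1)\leq s\leq C\ln m$.

Given a procedure of size $m$, consider the actions it takes when all outcomes are $0$. They cover at most $N/10$ vertices, and for all the other vertices the output is the same. Hence
$$
\frac1N\sum_{\theta\in V}\bP_\theta\big(\rho(\hat\theta,\theta)\leq u\big)\leq\frac1{10}+\frac{\Delta^{u+1}}N .
$$
It follows that $r(m)\geq c\lambda$ for $\lambda\geq\lambda_0$, and so $\varkappa(m,\lambda)\geq c\lambda/\ln m$.

Finally, two points at distance $1$ with identical laws show that $\varkappa(m,\lambda)\geq1$. The last two bounds give the lower bound of the theorem. \qed

\subsection{Proof of Theorem \ref{th:fixed}}

\subsubsection{Auxiliary lemmas}
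Both lemmas concern a fixed design model satisfying $\mathbf T_1(\delta)$. The first is a version of the reduction of multiclass to binary classification by output codes, cf.\ \cite{LB}.

\begin{lemma}\label{lem:identify}
For any finite collection of finite pairwise $\delta$-separated sets $A_j$ there is a rule $\hat\jmath$ of size $1$ such that $\bP_\theta(\hat\jmath=j)\geq3/5$ for all $j$ and all $\theta\in A_j$. Moreover, if $D<\infty$ then $\Theta$ has a $\delta$-net $G$ with $\ln|G|\leq2D+2$.
\end{lemma}

\begin{lemma}\label{lem:update}
For every $i\geq1$ there is a measurable map which associates with a probability measure $\nu$ on $G$ and an observation $x$ a probability measure $\nu^x\geq\nu/2$ on $G$, such that for $X\sim P_\theta$
$$
\bE_\theta\, g_i(\nu^X,\theta)\leq g_i(\nu,\theta)-\tfrac12g_{i+1}(\nu,\theta)+\ln10
$$
whenever $\theta\in\Theta_0$ and $g_i(\nu,\theta)<\infty$.
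\end{lemma}

\subsubsection{Proof of Theorem \ref{th:fixed}}

By assumption or by Lemma \ref{lem:identify}, there is a $\delta$-net $G$ with $\ln|G|\leq H$. Put $\ell=\lceil4H^{1/k}\rceil$ and let $\theta\in\Theta_0$ be the true parameter.

\smallskip
$1^0.$ Let $\nu_1$ be uniform on $G$. Given $\nu_i$, put $\mu_0=\nu_i$ and $\mu_{j+1}=\mu_j^{X_j}$ for $j=0,\ldots,\ell-1$. Here the $X_j$ are new observations and the map of Lemma \ref{lem:update} is used with the index $i$. Set $\nu_{i+1}=\ell^{-1}\sum_{j<\ell}\mu_j$ and $e_i=\bE_\theta\, g_i(\nu_i,\theta)$. All these measures dominate a deterministic positive multiple of $\nu_1$, so all expectations are finite.

Summing the inequality of Lemma \ref{lem:update} over $j$ and using $g_i\geq0$, we get
$$
\frac12\sum_{j=0}^{\ell-1}\bE_\theta\, g_{i+1}(\mu_j,\theta)\leq e_i+\ell\ln10 .
$$
By convexity, $e_{i+1}\leq(2/\ell)e_i+2\ln10$. Since $e_1\leq H$ and $2/\ell\leq H^{-1/k}/2\leq1/2$,
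$$
e_{k+1}\leq2^{-k}+4\ln10<10 .
$$

$2^0.$ Choose $I$ uniformly in $\{k+1,\ldots,k+200\}$ and generate the $(\nu_{k+1},I)$-clusters. By Lemma \ref{lem:clusters} and the inequality $1-e^{-x}\leq x$, the probability that $\theta$ belongs to no cluster is at most
$$
\bE_\theta\big[g_I(\nu_{k+1},\theta)-g_{I+1}(\nu_{k+1},\theta)\big]\leq e_{k+1}/200\leq1/20 .
$$
Apply the rule of Lemma \ref{lem:identify} for the nonempty clusters independently to $150$ new observations. Let $\hat\theta$ be the center of the cluster chosen most often, or an arbitrary point of $G$ if all clusters are empty. If $\theta$ belongs to a cluster then, by Hoeffding's inequality, this cluster receives more than half of the votes with probability at least $1-e^{-3}>19/20$. In that case $\rho(\hat\theta,\theta)\leq(k+200)\delta$. We have used $k\ell+150$ observations, and the theorem follows. \qed

\section{Appendix}

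\subsection{Proof of Lemma \ref{lem:clusters}}
Let $\theta\in\Gamma_j$ and $\theta'\in\Gamma_{j'}$ with $j<j'$. Then $\rho(c_j,\theta)\leq i\delta$ and $\rho(c_j,\theta')>(i+1)\delta$, so $\rho(\theta,\theta')>\delta$. Next, the law of $c_{j(\theta)}$ is $\nu$ conditioned on $\bB(\theta,(i+1)\delta)$, and $\theta$ belongs to a cluster exactly when $c_{j(\theta)}\in\bB(\theta,i\delta)$. \qed

\subsection{Proof of Lemma \ref{lem:net}}
We may assume that a procedure always makes its maximal number of steps. For a record $z=(a_j,y_j)_j$ put $L_\theta(z)=\prod_jp_\theta(y_j|a_j)$. Let $Z$ be the record of a test and $T\in\{0,1\}$ its decision. Since the actions and the decision depend on $\theta$ only through the past outcomes,
\begin{equation}\label{eq:factor}
\bP_\theta(Z=z,\ T=\iota)=\gamma_\iota(z)L_\theta(z),\qquad\iota=0,1,
\end{equation}
where $\gamma_\iota\geq0$ depends on the test but not on $\theta$, and $L_\theta$ does not depend on the test.

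There are at most $\exp(e^\lambda)$ records of length $n$. Suppose that a larger finite number of points have pairwise distances exceeding $\delta$. Then $\sum_\theta\beta_\theta L_\theta\equiv0$ for some nonzero vector $\beta$ indexed by these points. Take a test of size $n$ between $A_0=\{\beta<0\}$ and $A_1=\{\beta>0\}$ with errors at most $1/10$. By (\ref{eq:factor}), $\sum_\theta\beta_\theta\bP_\theta(T=\iota)=0$ for $\iota=0,1$. Adding these equalities gives $\sum_\theta\beta_\theta=0$, so we may assume $\sum_{A_1}\beta_\theta=-\sum_{A_0}\beta_\theta=1$. But then $\sum_\theta\beta_\theta\bP_\theta(T=1)\geq0.9-0.1$, a contradiction.

A maximal set with pairwise distances exceeding $\delta$ is therefore the required net. \qed

\subsection{Proof of Lemma \ref{lem:list}}

We may assume $\Theta'\neq\emptyset$. For $\theta\in\Theta'$ and $c\in G$ put
$$
\varphi_\theta(c)=\frac{1\{\rho(c,\theta)\leq u\}}{\nu(\bB(\theta,u))},\qquad
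\Lambda(\theta,W)=\int_{G\setminus W}\varphi_\theta\,\rd\nu\in[0,1].
$$
The event in the lemma is $\{\Lambda(\theta,W)>1/2\}$. By Markov's inequality and the minimax theorem, it suffices to find, for each prior $\pi$ on $\Theta'$, a procedure of size $s(\eta)n$ with $\nu(W)\leq K/N$ whose Bayes risk for the loss $\Lambda$ is at most $14\eta$.

\smallskip
$1^0.$ We first define $W$ as a function of the record. Let $z$ run over the records of length $s(\eta)n$ for which $\bar L(z):=\sum_\theta\pi(\theta)L_\theta(z)>0$. For the other records put $W=\emptyset$. Set
$$
w_z(c)=\frac1{\bar L(z)}\sum_\theta\pi(\theta)L_\theta(z)\varphi_\theta(c),\qquad
W(z)=\{c:\ w_z(c)>N/K\},\qquad v(z)=\int_{G\setminus W(z)}w_z\,\rd\nu .
$$
Since $\int w_z\rd\nu=1$, we have $\nu(W(z))\leq K/N$ and $v(z)\leq1$. If we run the design of a test satisfying (\ref{eq:factor}) and return $W(Z)$, the Bayes risk equals
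\begin{equation}\label{eq:bayes}
\sum_z\big[\gamma_0(z)+\gamma_1(z)\big]\bar L(z)v(z).
\end{equation}
It remains to choose the test.

\smallskip
$2^0.$ We choose the hypotheses at random, as in the soft covering argument of information theory \cite{Wyn,HV}. Draw $c_1,\ldots,c_N$ independently from $\nu$, put $\omega(\theta)=N^{-1}\sum_i\varphi_\theta(c_i)$, and define
$$
A_0=\{\theta\in\Theta':\ \omega(\theta)>0\},\qquad
A_1=\{\theta\in\Theta':\ \rho(c_i,\theta)>u+\delta\ \text{ for all }i\}.
$$
These sets are $\delta$-separated. We claim that for some realization of $c_1,\ldots,c_N$
\begin{gather}
\pi(\Theta'\setminus A_1)\leq4\eta,\qquad\sum_\theta\pi(\theta)\omega(\theta)\leq4,\label{eq:two}\\
\sum_\theta\pi(\theta)\omega(\theta)L_\theta(z)\geq\tfrac12\bar L(z)v(z)\quad\text{for all $z$ with }v(z)\geq\eta .\label{eq:cover}
\end{gather}

For each $\theta\in\Theta'$ we have $\bP(\theta\notin A_1)\leq N\nu(\bB(\theta,u+\delta))\leq\eta$ and $\bE\,\omega(\theta)=1$. So each inequality in (\ref{eq:two}) fails with probability at most $1/4$.

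The left-hand side of (\ref{eq:cover}) equals $\bar L(z)N^{-1}\sum_iw_z(c_i)$. This is at least $\bar L(z)K^{-1}\sum_i\xi_i$, where
$$
\xi_i=(K/N)\,w_z(c_i)\,1\{w_z(c_i)\leq N/K\}.
$$
The $\xi_i$ are independent, take values in $[0,1]$, and $\bE\sum_i\xi_i=Kv(z)$. By Chernoff's bound, for $v(z)\geq\eta$,
$$
\bP\Big(\sum_i\xi_i<Kv(z)/2\Big)\leq e^{-K\eta/8}=\exp\{-s(\eta)e^\lambda-2\}.
$$
There are at most $\exp\{s(\eta)e^\lambda\}$ records, so (\ref{eq:cover}) fails with probability at most $e^{-2}$. Since $1/2+e^{-2}<1$, the claim follows.

\smallskip
$3^0.$ Fix such a realization and take a test of size $s(\eta)n$ between $A_0$ and $A_1$ with errors at most $\eta$. Its design depends on $c_1,\ldots,c_N$. This does no harm, because (\ref{eq:cover}) holds for all the records simultaneously. By (\ref{eq:factor}) and (\ref{eq:two}),
$$
\sum_z\gamma_0(z)\bar L(z)=\sum_\theta\pi(\theta)\bP_\theta(T=0)\leq4\eta+\eta .
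$$
Since $\omega$ vanishes outside $A_0$, (\ref{eq:cover}) and (\ref{eq:two}) give
$$
\sum_{z:\,v(z)\geq\eta}\gamma_1(z)\bar L(z)v(z)\leq2\sum_\theta\pi(\theta)\omega(\theta)\bP_\theta(T=1)\leq8\eta .
$$
The records with $v(z)<\eta$ contribute at most $\eta$ to (\ref{eq:bayes}). Thus (\ref{eq:bayes}) does not exceed $14\eta$. \qed

\subsection{Proof of Lemma \ref{lem:identify}}
Take a prior on $\bigcup_jA_j$ and let $q_j$ be the posterior probability of $A_j$ given one observation. Assign a sign to each $j$, and let $q_+$ and $q_-$ be the sums of the $q_j$ with the respective signs. The two corresponding unions are $\delta$-separated, so the Bayes error of testing them is at most $1/10$. Hence
$$
\bE\,q_+q_-\leq\bE\min(q_+,q_-)\leq1/10 .
$$
The average of $q_+q_-$ over all assignments is $\frac14\sum_{j\neq j'}q_jq_{j'}=\frac14(1-\sum_jq_j^2)$. Therefore $\bE\sum_jq_j^2\geq3/5$. This is the probability of success of an index drawn from the posterior, and the first assertion follows from the minimax theorem.

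Apply it to singletons $\theta_1,\ldots,\theta_N$ with pairwise distances exceeding $\delta$. For any $Q$ there is $j$ with $Q(\hat\jmath=j)\leq1/N$. By the data processing inequality, ${\rm KL}(P_{\theta_j},Q)\geq\frac35\ln N-\ln2$. So $\ln N\leq\frac53(D+\ln2)\leq2D+2$, and a maximal such set is the required net. \qed

\subsection{Proof of Lemma \ref{lem:update}}
Generate the $(\nu,i)$-clusters independently of the observation. Apply the rule of Lemma \ref{lem:identify} for the nonempty clusters to $x$, and return the center of the chosen cluster. If all clusters are empty, return a fixed point of $G$. Let $\sigma^x$ be the law of the returned point for the given $x$, and put $\nu^x=(\nu+\sigma^x)/2$. There are finitely many configurations of nonempty clusters with their centers, so this map is measurable.

Put $q=\exp\{g_{i+1}(\nu,\theta)-g_i(\nu,\theta)\}$. Let $S(x)$ be the probability, for the given $x$, that $\theta$ belongs to a cluster and this cluster is chosen. By Lemmas \ref{lem:clusters} and \ref{lem:identify},
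$$
0\leq S(x)\leq q,\qquad\bE_\theta S(X)\geq3q/5 .
$$
So the event $E=\{S(X)\geq q/5\}$ has probability at least $1/2$, however small $q$ is. On $E$ we have $\nu^X(\bB(\theta,i\delta))\geq S(X)/2\geq q/10$. Outside $E$ we use $\nu^X\geq\nu/2$. In both cases
$$
g_i(\nu^X,\theta)\leq g_i(\nu,\theta)-1_E\,g_{i+1}(\nu,\theta)+\ln10,
$$
and it remains to take expectations. \qed

\subsection{Proof of Proposition \ref{prop}}
Take the graph of Section \ref{sec:graph}. Let $\Theta=V$ and let the observation be a uniformly chosen edge containing $\theta$. Let $\rho(\theta,\theta')$ be the graph distance between $\tau(\theta)$ and $\tau(\theta')$, where $\tau$ is a permutation of $V$.

Define $u$ by $\Delta^{2u+1}=(N-1)/2$. For a uniformly random $\tau$, the endpoints of a given edge are at $\rho$-distance at most $2u$ with probability at most $1/2$. Fix $\tau$ for which at least half of the edges have $\rho$-length greater than $2u$. Under the uniform prior the observed edge is uniform, and given this edge $\theta$ is uniform on its endpoints. So every estimator errs by more than $u$ with probability at least $1/4$, and $r(1)\geq u\geq c\ln N$.

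By (\ref{eq:small}), one of any two $1$-separated sets, say $A$, has at most $N/100$ points. We test $A$ against $V\setminus A$. Call an edge crossing if exactly one of its endpoints is in $A$. Any $S\subset V$ contains at most $\Delta|S|/10$ crossing edges. For $|S|\geq N/10$ this holds because there are at most $\Delta N/100$ crossing edges in all. For $|S|<N/10$, the total number of edges in $S$ is at most $\frac12\Delta|S|(0.1+0.01)$ by (\ref{eq:mixing}).

By the max-flow min-cut theorem, we can therefore split a unit weight on each crossing edge between its two endpoints so that each vertex receives at most $\Delta/10$. If the observed edge is not crossing, decide for the set containing it. If it is crossing, decide against each endpoint with probability equal to the weight it received from this edge. The error at any vertex is at most $1/10$, so $t(1)\leq1$. \qed

\subsection{Proof of Corollaries \ref{cor:wn} and \ref{cor:upper}}

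$1^0.$ Put $m=11k_\e+150$ and generate independent white noises $W_1,\ldots,W_m$ with average $\bar W$. A covariance computation shows that $Y+\bar\e(W_j-\bar W)$, $j=1,\ldots,m$, are independent observations at noise level $\bar\e$. At this level $D\leq R^2/(2\bar\e^2)$. Theorem \ref{th:fixed} with $H=3+R^2\e^{-2}$ and $k=k_\e$, together with (\ref{eq:easy}), gives the inequalities of Corollary \ref{cor:wn}. The last assertion follows because $t_\e$ is nondecreasing in $\e$ and $k_\e=\e^{o(1)}$.

\smallskip
$2^0.$ For the first assertion of Corollary \ref{cor:upper}, decide for $A_0$ if and only if $\rho(\hat\theta,\theta_0)\leq\psi(\theta_0)$ for some $\theta_0\in A_0$. This test is correct whenever $\rho(\hat\theta,\theta)\leq\psi(\theta)$.

For the second we use Lepski's method \cite{Lep91}. Put $\Theta^{(j)}=\{\psi\leq2^j\psi_0\}$ and $u_j=(k+200)2^{j+1}\psi_0$, where $j$ runs over the integers in $[0,J]$ for which $\Theta^{(j)}\neq\emptyset$. The set $\Theta^{(j)}$ satisfies $\mathbf T_1(2^{j+1}\psi_0)$. So Theorem \ref{th:fixed} gives an estimator of size $11k+150$ with accuracy $u_j$ on it. Compute this estimator on $s(\eta/(J+1))$ independent samples, the same samples being used for all $j$. Let $\hat\theta_j$ be one of the values obtained which has more than half of these values within distance $2u_j$, or any of them if there is none. If $\theta\in\Theta^{(j)}$, then with probability at least $1-\eta/(J+1)$ more than half of the values lie in $\bB(\theta,u_j)$, and then $\rho(\hat\theta_j,\theta)\leq3u_j$.

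Let $\hat\theta=\hat\theta_{\hat\jmath}$, where $\hat\jmath$ is the smallest $j$ such that $\rho(\hat\theta_j,\hat\theta_i)\leq6u_i$ for all $i\geq j$. Let $j^*$ be the smallest $j$ with $\theta\in\Theta^{(j)}$. With probability at least $1-\eta$ we have $\rho(\hat\theta_i,\theta)\leq3u_i$ for all $i\geq j^*$. Then $\hat\jmath\leq j^*$ and
$$
\rho(\hat\theta,\theta)\leq6u_{j^*}+3u_{j^*}\leq36(k+200)\psi(\theta),
$$
since $2^{j^*}\psi_0\leq2\psi(\theta)$. \qed

\end{document}
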